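\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\check R}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\finproof}{{\hfill \rule{5pt}{5pt}}\par\medskip}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\smallskip}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\lozz}[1]{\par\smallskip\noindent$\blacklozenge$ {\it #1}}

\begin{document}

\begin{center}
{\LARGE From $c$-number reflection matrices\\[2mm] to all finite dimensional integrable boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study operator valued solutions of the reflection equation for the $U_q(\widehat{gl_n})$ $R$ matrix, with $q$ not a root of unity. We prove that every irreducible finite dimensional solution with non-zero determinant is, up to a scalar factor, a subquotient of the double row monodromy matrix of an inhomogeneous spin chain with a $c$-number boundary. This holds for every $n$. Nothing is assumed about the asymptotics of the solution, the existence of weights, or the boundary parameters. The proof passes from a boundary to its bound states until no further simplification is possible. The process ends at a $c$-number solution, or at an explicit solution built from the $B$-type Hecke algebra and at most two rectangular Young diagrams.
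\end{abstract}

\section{Introduction}

Integrability in the bulk rests on the Yang--Baxter equation
\begin{equation}
R_{12}(u/v)\,R_{13}(u)\,R_{23}(v)=R_{23}(v)\,R_{13}(u)\,R_{12}(u/v).\label{ybe}
\end{equation}
For the $R$ matrix of $U_q(\widehat{gl_n})$, which comes from the Hecke algebra \cite{J}, one knows all the sites from which a chain can be built. Up to elementary twists, each irreducible finite dimensional representation is a subquotient of a product of vector representations \cite{CP}.

A soliton preserving boundary is described by a solution of the reflection equation \cite{Ch,Sk}
\begin{equation}
R_{12}(u/v)\,K_1(u)\,R_{21}(uv)\,K_2(v)=K_2(v)\,R_{12}(uv)\,K_1(u)\,R_{21}(u/v).\label{re}
\end{equation}
If the boundary has internal states, the entries of $K$ are operators, and they form a representation of the reflection algebra (see e.g.\ \cite{BD,BK}). There is a familiar way of producing such solutions, which Doikou carried out for $U_q(\widehat{gl_n})$ in \cite{D}. One first obtains a $c$-number solution from a quotient of the affine Hecke algebra \cite{LM,DM}. One then dresses it with $R$ matrices \cite{Sk}. We ask whether this construction misses any boundary with finitely many states.

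The $c$-number solutions have been studied in detail \cite{dVGR,GZ,AR,Mu,RV}. For operator valued solutions, Molev and Ragoucy treated the rational $R$ matrix by means of highest weights \cite{MR}. In the trigonometric case with $n=2$, Ito and Terwilliger described the irreducible modules of the $q$-Onsager algebra and its degenerations on which the two generators are diagonalizable \cite{IT}. For higher $n$ the reflection algebra is related to quantum affine symmetric pairs \cite{CGM,Ko}, and subquotients of dressed characters form a natural class of modules for those \cite{ALPV}. There are also classification results without spectral parameter, for $*$-representations \cite{DCM,Mo} and for weight modules \cite{SW}. We know of no published description of all irreducible solutions of (\ref{re}) for any $n\geq3$. The difficulty is that a non-diagonal boundary breaks the Cartan symmetry, so that there need be no highest weight vector in the usual sense.

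In this article we prove that no boundary is missed (Theorem 5.2). {\it Every irreducible finite dimensional solution of (\ref{re}) with $\det K\not\equiv0$ is, up to a scalar factor, a subquotient of
\[
R_{0N}(u/z_N)\cdots R_{01}(u/z_1)\ K^{c}_0(u)\ R_{10}(uz_1)\cdots R_{N0}(uz_N)
\]
for some $z_1,\dots,z_N\in\C^*$ and some $c$-number solution $K^c$.} Diagonal, non-diagonal and triangular boundaries are all covered, as are solutions with singular asymptotics and resonant parameters.

In section 2 we recall what is needed from the bulk. In section 3 we introduce a family of Hecke algebraic solutions, and we use the boundary non-local charges to grade an arbitrary irreducible solution. In section 4 we reduce any solution by passing to bound states. The end points of this reduction are realized inside open chains in section 5.

A word on the origin of the method. Obtaining new boundaries from the singular points of $K$ is the boundary bootstrap of \cite{GZ}. Images of $R$ matrices are used in a similar way in the bulk in \cite{KKKO}. Elements like the $q$-commuting charges of section 3.3 underlie the theory of shapes for the constant equation \cite{DCM,Mo}. The fusion step of section 5 uses the Baxterization of Isaev and Ogievetsky \cite{IO}. What we add is a proof that the bootstrap can always be steered to a minimal boundary, and the determination of where it stops.

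\section{The Yang--Baxter equation}

\subsection{The Hecke algebra and the $R$ matrix}

Throughout, $q\in\C^*$ is not a root of unity, $\omega=q-q^{-1}$ and $n\geq2$. We use the homogeneous gradation of \cite{D}, with $u=e^{-2\lambda}$. Let $V=\C^n$ have basis $e_i$ and matrix units $E_{ij}$. The Hecke generator is the symmetric matrix
\begin{equation}
g=q\sum_iE_{ii}\otimes E_{ii}+\sum_{i\neq j}E_{ij}\otimes E_{ji}+\omega\sum_{i>j}E_{ii}\otimes E_{jj},\qquad g-g^{-1}=\omega .
\end{equation}
Put $\cR(u)=g-ug^{-1}$ and $R={\cal P}\cR$, where ${\cal P}$ is the permutation. Write $R_{01}=\sum E_{ij}\otimes L_{ij}$ and $R_{10}=\sum E_{ij}\otimes\hat L_{ij}$. For $i\neq j$ we have
\begin{gather}
L_{ii}=\hat L_{ii}=\sfb+(\sa-\sfb)E_{ii},\qquad L_{ij}=\sfc_{ji}E_{ji},\qquad \hat L_{ij}=\sfc_{ij}E_{ji},\label{L}\\
\sa(u)=q-u/q,\qquad \sfb(u)=1-u,\qquad \sfc_{ij}(u)=\omega\ \ (i>j),\qquad \sfc_{ij}(u)=\omega u\ \ (i<j).\nonumber
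\end{gather}
Moreover $\cR(1)=\omega$ and $\cR(u)\cR(1/u)=\sa(u)\sa(1/u)$. For $I\subset\{1,\dots,n\}$ let $V_I$ be spanned by the $e_i$ with $i\in I$. On $V_I\otimes V_I$ the matrix $\cR$ restricts to the $\cR$ matrix for $n=|I|$.

\subsection{The monodromy matrix}

For $z_1,\dots,z_N\in\C^*$ define
\begin{equation}
T(u)=R_{0N}(u/z_N)\cdots R_{01}(u/z_1),\qquad \hat T(u)=R_{10}(uz_1)\cdots R_{N0}(uz_N)\propto T(1/u)^{-1}.
\end{equation}
We regard basis vectors of $V^{\otimes N}$ as words, and let $\epsilon_i$ count the letters $i$. The entries $T_{ij}$, $\hat T_{ij}$ raise $\epsilon_j$ and lower $\epsilon_i$ by one. We use two standard facts \cite{J,FRT,LR}.

\lozz{Antisymmetric fusion:} Let $N=n$ and $z_k=q^{2-2k}z$. The $q$-antisymmetric functional $\alpha:V^{\otimes n}\to\C$ is non-zero exactly on the words with distinct letters. It satisfies $\alpha T_{ij}(u)=\delta_{ij}\phi(u)\alpha$ for a scalar $\phi\neq0$.

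\lozz{Non-local charges:} $T(0)$ is upper and $\hat T(0)$ is lower triangular, both with diagonal entries $q^{\epsilon_i}$. Their entries generate the image of $U_q(gl_n)$. By Gauss decomposition the entries of $T(0)\hat T(0)$ generate the same algebra, since $q^{\epsilon_i}$ is a polynomial in $q^{2\epsilon_i}$. Under this algebra $V^{\otimes N}$ is a direct sum of irreducible modules $V_\Lambda$, where $\Lambda$ is a Young diagram with at most $n$ rows. The operator $T(0)\hat T(0)$ is a Jucys--Murphy element. On the summand $V_{\Lambda+\square}$ of $V\otimes V_\Lambda$ it equals $q^{2c}$, where $c$ is the content (column minus row) of the added box.

\stat{Proposition 2.1.}{If $j<n$ and $T_{jn}(0)$ annihilates a non-zero weight vector, then $\epsilon_j\leq\epsilon_n$ on that vector.}
\pf Grade words by the sum of the positions of their letters other than $j,n$. By (\ref{L}), a term of $T_{jn}(0)$ in which the auxiliary index takes a value strictly between $j$ and $n$ moves such letters to later sites, and so raises the degree. Hence the lowest component of the vector is annihilated by the sum of the remaining terms,
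\[
\omega\sum_s\Big(\prod_{s'>s}q^{E_{jj}^{(s')}}\Big)E^{(s)}_{nj}\Big(\prod_{s'<s}q^{E^{(s')}_{nn}}\Big).
\]
Up to a Cartan factor this is the raising operator of $U_q(sl_2)$ on the letters $j,n$. It is injective on the weight spaces with $\epsilon_j>\epsilon_n$. \finproof

\section{The reflection equation}

\subsection{Solutions of the reflection equation}

We mostly use (\ref{re}) in the braid form
\begin{equation}
\cR(u/v)\,K_1(u)\,\cR(uv)\,K_1(v)=K_1(v)\,\cR(uv)\,K_1(u)\,\cR(u/v).\label{re2}
\end{equation}

\stat{Definition 3.1.}{A solution is a finite dimensional space $W\neq0$ with an operator $K(u)=\sum E_{ij}\otimes K_{ij}(u)$ on $V\otimes W$ that satisfies (\ref{re2}) and $\det K\not\equiv0$. Here $K$ is meromorphic in $\lambda$, or a formal Laurent series in $u$. A submodule is a subspace of $W$ preserved by all $K_{ij}(u)$. The solution is a $c$-number if $\dim W=1$.}

The following is proved in Appendix A.

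\stat{Proposition 3.1.}{After multiplication by a scalar function, an irreducible solution is a Laurent polynomial in $u$, and $K(u)K(1/u)=\rho(u)$ is a scalar.}

From now on all solutions are Laurent polynomials. We write $\ord K$ and $\deg K$ for the lowest and highest power of $u$, and $K^{(m)}$ for the coefficient of $u^m$. The submatrix with rows and columns in $I$ is $K_I$. We call $K$ {\it primitive} if $K(z)\neq0$ for all $z\in\C^*$. This can be arranged by removing a scalar factor.

Besides conjugation by constant diagonal matrices, (\ref{re2}) has three symmetries.

\lozz{Rotation:} Move the index $1$ to the last place, and multiply its row and its column by $u$. This is $K\mapsto Z(u)K(u)Z(1/u)^{-1}$, where $Z(u)e_1=ue_n$ and $Z(u)e_i=e_{i-1}$ for $i>1$. It is a symmetry because $Z(u)\otimes Z(v)$ commutes with $R(u/v)$ (see e.g.\ \cite{RV}).
\lozz{Transposition:} Transpose $K$ in both $V$ and $W$.
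\lozz{Mirror:} Reverse the order of the indices and replace $u$ by $1/u$. The result is a solution for $q^{-1}$.
\medskip

We now recall the solutions that come from the $B$-type Hecke algebra \cite{LM,DM,D}. Suppose that $gY_1gY_1=Y_1gY_1g$ and $Y(\tau-Y)=\kappa$, with $\tau,\kappa\in\C$. Then for every $\beta\in\C$ the matrix
\begin{equation}
H(Y;\beta,\tau)=\beta u+\tau u^2+(1-u^2)Y\label{H}
\end{equation}
satisfies (\ref{re2}). For $n=2$ one has the $c$-number example \cite{dVGR,GZ}
\begin{equation}
Y=\begin{pmatrix}\tau&y'\\y&0\end{pmatrix},\qquad
H=\begin{pmatrix}\tau+\beta u&(1-u^2)y'\\(1-u^2)y&\beta u+\tau u^2\end{pmatrix},\qquad\kappa=-yy',\label{pair}
\end{equation}
for which
\begin{equation}
\rho(u)=(\tau+\beta u)(\tau+\beta/u)-\kappa(1-u^2)(1-u^{-2}).\label{rho}
\end{equation}
Up to scalar factors, $y=y'=0$ gives all diagonal $c$-number solutions for $n=2$ \cite{Sk,dVGR}.

Other examples are $Y=x_0\,T(0)\hat T(0)$ on $V\otimes V_\Lambda$, where $x_0\in\C^*$ and $\Lambda$ is a rectangle with $k<n$ rows and $m$ columns. We call these {\it rectangular}. The eigenvalues of $Y$ are $x_0q^{2m}$ and $x_0q^{-2k}$. The empty rectangle, for which $Y=x_0$, is allowed.

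\stat{Definition 3.2.}{Divide $1,\dots,n$ into consecutive intervals $P,A,P',B$ with $|P|=|P'|\geq1$, where $A$ and $B$ may be empty. Let $i\mapsto i'$ be the order reversing bijection $P\to P'$. Fix $\beta,\tau$ and $\kappa\neq0$. A standard solution is
\begin{equation}
K=\bigoplus_{i\in P}H(Y_i;\beta,\tau)\ \oplus\ H(Y_A;\beta,\tau)\ \oplus\ u\,H(Y_B;\tau,\beta),\qquad W=W_A\otimes W_B.\label{std}
\end{equation}
Here $Y_i$ acts on $V_{\{i,i'\}}$ and has the form (\ref{pair}) with the given $\tau,\kappa$. The operators $Y_A$ on $V_A\otimes W_A$ and $Y_B$ on $V_B\otimes W_B$ are rectangular, with $Y_A(\tau-Y_A)=Y_B(\beta-Y_B)=\kappa$.}

Rotating $P\cup A$ to the end and dividing by $u$ gives a matrix of the same form, with $(A,\tau)$ and $(B,\beta)$ exchanged. The next statement is checked in Appendix B.

\stat{Proposition 3.2.}{The matrix (\ref{std}) is a solution.}

\subsection{The open spin chain}

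Given a solution $W$, the {\it chain over $W$} is the space $W[z_1,\dots,z_N]=V^{\otimes N}\otimes W$ with the solution \cite{Sk}
\begin{equation}
{\cal T}(u)=T(u)K(u)\hat T(u),\qquad {\cal T}_{ij}=\sum_{c,d}T_{ic}\hat T_{dj}\otimes K_{cd}.\label{chain}
\end{equation}
This construction respects submodules and quotients, and a chain over a chain is a chain. It commutes with rotation, by means of $Z(z_k)$ on the site $k$.

For one site we have ${\cal T}(u)=\cR(u/z)K_1(u)\cR(uz)$, with the second copy of $V$ as auxiliary space. Equation (\ref{re2}) therefore says that
\begin{equation}
K(z):\ W[1/z]\longrightarrow W[z]\quad\mbox{is an intertwiner.}\label{int}
\end{equation}
We also need the limit $W[\infty]$, for which $T=R_{01}(0)$ and $\hat T=T^{-1}$. By the highest order of (\ref{re2}) in $v$, the image of the highest coefficient of $K$ is a submodule of $W[\infty]$.

\stat{Proposition 3.3.}{Let $W$ be irreducible, $z\in\C^*$, and $W'\neq0$ a submodule of $W[z]$. Then, up to a scalar factor, $W$ is a quotient of a chain over $W'$. Moreover the $W$-components of the vectors of $W'\subset V\otimes W$ span $W$.}
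\pf Add $n-1$ sites as in the antisymmetric fusion. The map $\alpha\otimes1:V^{\otimes(n-1)}\otimes W'\to W$ intertwines ${\cal T}$ with a scalar multiple of $K$. Its image is the span of the $W$-components of $W'$. This is a non-zero submodule, hence equal to $W$. \finproof

\subsection{Boundary non-local charges and gradings}

We need an ordering property of the reflection algebra, which is proved in Appendix C. Give $K_{ij}$ the weight $e_j-e_i$.

\stat{Proposition 3.4.}{Fix any total order on the pairs $(i,j)$. In any solution, a product of entries $K_{i_1j_1}(u_1)\cdots K_{i_kj_k}(u_k)$ is a linear combination of ordered products of the same total weight, taken at various values of the spectral parameters.}

\stat{Definition 3.3.}{Let $h$ be the indicator function of $I\subset\{1,\dots,n\}$. An $I$-grading of a solution is a decomposition $W=\bigoplus_{m\in\mathbb Z}W_m$ in which $K_{ij}$ has degree $h(j)-h(i)$. If one exists we say that $I$ is graded, and we denote the top component by $W^+$.}

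For irreducible $W$, Schur's lemma shows that an $I$-grading is unique up to a shift. Two degree operators commute, since their commutator is a traceless scalar. Complements and disjoint unions of graded sets are graded. A chain over $W$ inherits the grading, with $\deg e_i=h(i)$, and $K(u)$ preserves the degree on $V\otimes W$.

Gradings come from the boundary non-local charges, that is from the entries of $Y=K^{(\ord K)}$. Call $(a,b)$ a {\it corner} if $Y_{ab}\neq0$, and $Y_{cd}=0$ for all other $(c,d)$ with $c\geq a$, $d\geq b$.

\stat{Proposition 3.5.}{If $W$ is irreducible and $(a,b)$ is a corner, then $\{a,b\}$ is graded. There is a constant $y\neq0$ such that $Y_{ab}$ acts on $W_m$ as $yq^m$ if $a\neq b$, and as $yq^{2m}$ if $a=b$.}
\pf By the lowest order of (\ref{re2}) in $u$, the operator $K(v)$ commutes with $\sum_{c,d}L_{ac}(0)\hat L_{db}(0)\otimes Y_{cd}$. At a corner this sum is $q^{E_{aa}+E_{bb}}\otimes Y_{ab}$. Hence
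\[
Y_{ab}\,K_{ij}(v)=q^{\delta_{ja}+\delta_{jb}-\delta_{ia}-\delta_{ib}}\,K_{ij}(v)\,Y_{ab}.
\]
The kernel of $Y_{ab}$ is thus a submodule, and so is zero. If $y$ is an eigenvalue, the sum of the eigenspaces with eigenvalues $yq^m$, respectively $yq^{2m}$, is a submodule, and so is $W$. \finproof

Let $I$ be graded, with complement $J$. For $i\in I$ and $j\in J$, the entry $K_{ji}$ raises the degree and $K_{ij}$ lowers it. The {\it block entries}, those of $K_I$ and $K_J$, preserve it.

\stat{Proposition 3.6.}{Let $W$ be irreducible and let $I\neq\emptyset$ be graded.\\
(i) $K_I$ on $W^+$ is a solution for $V_I$. It is a direct sum of copies of one irreducible solution $(U,K_U)$, which we call the $I$-factor of $W$.\\
(ii) Let $Q$ be any $I$-graded solution. If $W^+$ embeds in $Q^+$ compatibly with the block entries, then $W$ is a subquotient of $Q$.\\
(iii) A subset of $I$ that is graded for $U$ is graded for $W$.\\
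(iv) If $I=\{a,b\}$ with $a\neq b$, and $\det K_{ab}\not\equiv0$ on $U$, then $\det K_{ab}\not\equiv0$ on $W$.}
\pf Apply Proposition 3.4 with the lowering entries on the left and the raising entries on the right. Let $S$ be a subspace of the top component of a graded solution, preserved by the block entries. Then the submodule generated by $S$ is spanned by products of lowering entries applied to $S$, and it meets the top component in $S$. In particular $W^+$ is irreducible under the block entries.

(i) $K(u)$ preserves $V_I\otimes W^+$, which gives the first claim. The component of (\ref{re2}) from $V_I\otimes V_J\otimes W^+$ to itself reads
\begin{equation}
\begin{split}
&\sfb(u/v)\,\sfb(uv)\,[K_{jk}(u),K_I(v)]\\
&\qquad=\delta_{jk}\big(K_I(v)C_j(uv)K_I(u)C_j(u/v)-C_j(u/v)K_I(u)C_j(uv)K_I(v)\big),
\end{split}\label{der}
\end{equation}
where $j,k\in J$ and $C_j=\sum_{i\in I}\sfc_{ij}E_{ii}$. So $K_{jk}(u)$ acts as a derivation of the algebra ${\cal A}\subset{\rm End}\,W^+$ generated by the entries of $K_I$. Therefore $\exp(tK_{jk}(u))$ maps simple ${\cal A}$-submodules to simple submodules. By continuity in $t$ it preserves their isomorphism class. The sum of all simple submodules of one class is then preserved by the block entries, and equals $W^+$. Note that ${\cal A}\cong{\rm End}\,U$.

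(ii) Give $Q^+$ and $W^+$ the same degree, and let $S\subset Q^+\oplus W^+$ be the graph of the embedding. The submodule generated by $S$ meets $W^+$ trivially, hence meets $W$ trivially. So it embeds in $Q$, and it projects onto $W$.

(iii) Let $h'$ be the indicator of the subset, and $X\in{\cal A}$ its degree operator. By (\ref{der}) the derivation defined by $K_{jk}(u)$ preserves this degree. Hence $[K_{jk}(u),X]$ is central in ${\cal A}$ and traceless, so it vanishes. Thus $q^X$ identifies the top components of $K$ and of the solution with entries $q^{h'(j)-h'(i)}K_{ij}$. By (ii) these two solutions are isomorphic. The eigenspaces of an isomorphism give the grading, as in Proposition 3.5.

(iv) The component $\langle aa|\cdot|bb\rangle$ of (\ref{re2}) shows that the $K_{ab}(u)$ commute. It suffices to prove that their joint generalized kernel $W_0$ is a submodule, since $W_0\neq W$. Put $\nu(i)=\delta_{ia}-\delta_{ib}$, and give $K_{ij}$ the $\nu$-degree $\nu(i)-\nu(j)$. Order the entries from left to right as follows: those of $\nu$-degree at most $0$, then the $K_{aj}$, then the $K_{jb}$ (with $j\in J$), and last $K_{ab}$. Because of the $I$-grading, a non-zero ordered product has a bounded number of factors $K_{aj}$, $K_{jb}$. If its $\nu$-degree is large, it therefore ends in many factors $K_{ab}$ and annihilates $W_0$. By Proposition 3.4, $K_{ab}(u_1)\cdots K_{ab}(u_k)K_{ij}(v)$ annihilates $W_0$ for large $k$. \finproof

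\stat{Definition 3.4.}{An irreducible solution is of weight type if every $\{i\}$ is graded. A pair is a graded set $\{a,b\}$, $a\neq b$, such that $\det K_{ab}\not\equiv0$ or $\det K_{ba}\not\equiv0$.}

\stat{Proposition 3.7.}{An irreducible solution is either of weight type or has a pair, and not both.}
\pf In weight type the off-diagonal entries are nilpotent, so there is no pair. Suppose that $\{i\}$ is not graded, and let $I$ be a minimal graded set containing $i$. By Proposition 3.6(iii), no non-empty proper subset of $I$ is graded for the $I$-factor $U$. Let $(a,b)$ be a corner of $K_U$. By Proposition 3.5, $I=\{a,b\}$ and $\det K_{ab}\not\equiv0$ on $U$. Now use Proposition 3.6(iv). \finproof

\section{The reduction to minimal boundaries}

\subsection{Bound states}

Let $W$ be irreducible. In weight type we equip it with all the $\{i\}$-gradings. Otherwise we fix a pair $I$ and use the $I$-grading. A {\it bound state} of $W$ is an irreducible graded submodule of some $W[z]$, $z\in\C^*$. A {\it descendant} of $W$ is obtained by passing to a bound state finitely many times, possibly zero.

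Every non-zero graded submodule of $W[z]$ contains a bound state. Indeed, take in it a non-zero submodule of least dimension, and pass to the space of leading terms.

Bound states of a solution of weight type are of weight type. A pair $\{a,b\}$ remains a pair, because ${\cal T}_{ab}$ is triangular with respect to $\epsilon_a-\epsilon_b$ on $V$, with diagonal part $L_{aa}\hat L_{bb}\otimes K_{ab}$.

\stat{Proposition 4.1.}{Let $M$ be the top degree of $W$ for one of the chosen sets $I$. A bound state $W'\subset W[z]$ has top degree $M$ or $M+1$. In the first case, which we call flat, the $I$-factor of $W'$ is that of $W$ multiplied by a scalar function depending only on $z$.}
\pf By Proposition 3.3, some vector of $W'$ has a non-zero component in $V\otimes W^+$. This proves the first claim. In the flat case it also shows that the projection $\pi:W'^+\to V_J\otimes W^+$ is non-zero. Apply the identity
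\[
R_{10}(z/u)\,{\cal T}(u)=\sa(u/z)\sa(z/u)\,K_0(u)R_{10}(uz)
\]
to $V_I\otimes W'^+$, which ${\cal T}$ preserves. Then project the space $1$ onto $V_J$. The result is
\[
\sfb(z/u)\,\pi\,{\cal T}_I(u)=\sa(u/z)\sa(z/u)\sfb(uz)\,K_I(u)\,\pi ,
\]
and Proposition 3.6(i) concludes the proof. \finproof

\stat{Proposition 4.2.}{Let $I=\{a,b\}$ be a pair with $\det K_{ab}\not\equiv0$, and let $m_0$ be the lowest degree of $W$. Suppose that all $z_k\in\C^*$, or that all $z_k=\infty$ and $a=n$. Then every non-zero graded submodule of $W[z_1,\dots,z_N]$ has top degree at least $m_0+N/n$.}
\pf By rotation we may take $a=n$ in both cases. Let $\Xi\neq0$ lie in the top component of the submodule, so that ${\cal T}_{jb}(u)\Xi=0$ for $j\in J$. Let $\Xi_0$ be the component of $\Xi$ on which $\epsilon_n-\epsilon_b$, acting on $V^{\otimes N}$, is largest. In (\ref{chain}) the term $(c,d)=(n,b)$ shifts $\epsilon_n-\epsilon_b$ by strictly more than any other term. Hence
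\[
\big(T_{jn}(u)\hat T_{bb}(u)\otimes K_{nb}(u)\big)\,\Xi_0=0 .
\]
Cancel $K_{nb}(u)$ and put $u=0$. Since $\hat T_{bb}(0)=q^{\pm\epsilon_b}$, each weight component of $\Xi_0$ is annihilated by $T_{jn}(0)$ for all $j\in J$. By Proposition 2.1 it has $\epsilon_j\leq\epsilon_n$ for all $j\in J$. So $\epsilon_n+\epsilon_b\geq N/n$ on it. \finproof

Thus for a pair there is no infinite sequence of flat bound states. The case $z_k=\infty$ controls the asymptotics of $K$.

\stat{Proposition 4.3.}{Let $I$ be a pair with factor $U$. If $n\in I$ then $\deg K=\deg K_U$. If $1\in I$ then $\ord K=\ord K_U$.}
\pf The second claim is the mirror of the first. For the first we may assume, by transposition, that $I=\{b,n\}$ and $\det K_{nb}\not\equiv0$. Suppose that $\deg K>\deg K_U$. Then the highest coefficient of $K$ annihilates $V_I\otimes W^+$. Its image therefore contains an irreducible graded submodule $W_1\subset W[\infty]$ whose top degree is at most that of $W$.

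The matrix $R_{01}(0)$ is triangular in the space $1$. So the composition factors of $W[\infty]$ are copies of $W$, with $K$ replaced by $q^{E_{cc}}Kq^{-E_{cc}}$. Hence $W_1$ again satisfies $\deg K>\deg K_U$, and we may repeat the step indefinitely. This contradicts Proposition 4.2. \finproof

\lozz{Minimal solutions of weight type:} Let $W$ be of weight type. For $|I|=1$ the reflection equation says that the $K_I(u)$ commute. So the $\{i\}$-factor is a scalar $\mu_i(u)$, and
\begin{equation}
\mu_i(u)\,\mu_i(1/u)=\rho(u).\label{mu}
\end{equation}
Let $M_i$ be the top degree for $\{i\}$. The sum of the $n$ degrees is a constant $s$ on $W$, and $\Phi=\sum M_i-s$ is a non-negative integer. A bound state that is flat for every $i$ has $\Phi$ smaller by one. By Proposition 4.1 it has the same ratios $\mu_i/\mu_j$. After finitely many steps we reach a descendant without such bound states, which we call {\it minimal}.

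Let $W$ be minimal and $K$ primitive. Then:
\begin{enumerate}
\item[(a)] the $\mu_i$ have no common zero $z\in\C^*$;
\item[(b)] if $\varepsilon=\pm1$ and all $\mu_i(\varepsilon)$ are equal, then $K(\varepsilon)$ is a scalar.
\end{enumerate}
Otherwise, by (\ref{int}), the image of $K(z)$ or of $K(\varepsilon)-\mu_1(\varepsilon)$ would contain a bound state that is flat for every $i$.

\subsection{The $U_q(\widehat{gl_2})$ case}

Let $n=2$ and let $W$ be irreducible. The image of $\cR(q^2)$ is spanned by $\sigma=e_1\otimes e_2-q^{-1}e_2\otimes e_1$. Define $\tilde K(v)$ by $\cR(q^2v^2)K_1(q^2v)\sigma=\tilde K_1(v)\sigma$. Explicitly, for $i\neq j$,
\begin{align}
\tilde K_{ij}(v)&=q(1-v^2)K_{ij}(q^2v),\nonumber\\
\tilde K_{11}(v)&=\omega q^2v^2K_{11}(q^2v)-q^{-1}(1-q^2v^2)K_{22}(q^2v),\label{adj}\\
\tilde K_{22}(v)&=\omega K_{22}(q^2v)-q(1-q^2v^2)K_{11}(q^2v).\nonumber
\end{align}
By (\ref{re2}) at $u=q^2v$, the product $K(v)\tilde K(v)$ is the quantum determinant, which is central \cite{Sk}. With Proposition 3.1 this gives
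\begin{equation}
\tilde K(v)=\gamma(v)\,K(1/v)\label{gam}
\end{equation}
for a scalar rational function $\gamma$.

Suppose that $K$ is primitive. Then $\gamma$ is a Laurent polynomial. The linear map (\ref{adj}) is invertible unless $v^2=1$ or $v^2=q^{-4}$. Therefore
\begin{equation}
\mbox{the zeros of $\gamma$ in $\C^*$ lie in }\{\pm1,\ \pm q^{-2}\}.\label{zeros}
\end{equation}
If $\gamma(\varepsilon q^{-2})=0$ with $\varepsilon=\pm1$, then (\ref{adj}) shows that $K(\varepsilon)$ acts on $W$ alone. By (\ref{int}) it then commutes with all $K_{ij}(u)$, so $K(\varepsilon)$ is a scalar.

\stat{Proposition 4.4.}{If $n=2$ and $W$ is of weight type, then $\mu_2/\mu_1=u(\beta+\tau u)/(\tau+\beta u)$ for some $(\beta,\tau)\neq(0,0)$.}
\pf We may take $W$ minimal and $K$ primitive. It suffices to show that $\Phi=0$, for then $K$ is a diagonal $c$-number solution.

Corners are diagonal, because the off-diagonal entries are nilpotent. If the corner is $(1,1)$, rotate once. After multiplying by a power of $u$, we have in both cases $\ord K_{22}=0$ and $\ord K_{11}\geq-1$. Moreover $G=K_{22}^{(0)}$ is proportional to $q^{2m}$ on the component of $\{2\}$-degree $m$.

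Let $d=\deg K_{11}\geq-1$ and $G'=K_{11}^{(d)}$. The lowest order of the entry $11$ of (\ref{gam}) gives $\ord\gamma=d$. That of the entry $22$ gives $\deg K_{22}\leq d+1$. The highest order of the entry $22$ then gives $\deg\gamma=d+2$. Comparing the coefficients, we get
\[
\gamma=v^d(\gamma_0+\gamma_1v+\gamma_2v^2),\qquad \gamma_0G'=-q^{-1}G,\qquad\gamma_2G=q^{2d+3}G'.
\]
In particular $\ord\mu_2=0$ and $\deg\mu_1=d$. By (a) and (\ref{mu}), $\mu_2(u)=\pm u^d\mu_1(1/u)$. So the value of $G$ in the highest $\{2\}$-degree equals, up to sign, the value of $G'$ in the lowest one. These degrees differ by $\Phi$, whence $G'=\pm q^{2\Phi}G$. The product of the two zeros of $\gamma$ is thus
\[
\gamma_0/\gamma_2=-q^{-4-2d-4\Phi}.
\]
By (\ref{zeros}), $d+2\Phi\leq0$. Since $d\geq-1$, we conclude that $\Phi=0$. \finproof

\stat{Proposition 4.5.}{Let $n=2$, and let $W$ be irreducible and not of weight type. Let $\ord K=0$, $d=\deg K$ and $D=\dim W$.\\
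(i) One of $K_{12}$, $K_{21}$ has order $0$ and degree $d$. If $d=2$ and $K(\pm1)$ are scalars, then $K$ is a $c$-number of the form (\ref{pair}).\\
(ii) If $K(z)$ has rank at least $D$ for all $z\in\C^*$, then $d\leq2$, and $K(\varepsilon)$ is a scalar for $d$ distinct values $\varepsilon\in\{1,-1\}$.}
\pf (i) $Y=K^{(0)}$ has no diagonal corner. So $Y_{22}=0$, and by Proposition 3.5 the entries $Y_{12},Y_{21}$ are scalars, not both zero. By transposition let $y=Y_{21}\neq0$. By (\ref{gam}), $K^{(d)}$ is proportional to $\tilde K(0)$. Hence $K^{(d)}_{21}=y_d$ is a non-zero scalar, and $K^{(d)}_{11}=0$. If $d=2$ and $K(\pm1)=\tau\pm\beta$, then $K$ has the form (\ref{H}), and $K_{11}^{(2)}=0$ gives $Y_{11}=\tau$.

(ii) Let $\rho$ vanish to order $m\geq0$ at $z\in\C^*$, and let $s_1,\dots,s_{2D}$ be the exponents of the Smith form of $K(u)$ at $z$. Those of $K(1/u)=\rho(u)K(u)^{-1}$ are $m-s_i$. By hypothesis at least $D$ of the $s_i$ equal $0$, and at least $D$ equal $m$. So $\det K$ vanishes to order $mD$ at $z$, and $\det K/\rho^D$ is a monomial.

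Put $\Delta(u)=\det K_{21}(u)$. The Schur complement of $K_{21}(u)$ in $K(u)$ is the inverse of $K_{21}(1/u)/\rho(u)$. Hence
\[
\det K(u)=\pm\rho(u)^D\,\Delta(u)/\Delta(1/u).
\]
It follows that $\Delta(u)=\pm u^{dD}\Delta(1/u)$, so $y/y_d$ is a root of unity. Now $K$ is primitive, and the entry $21$ of (\ref{gam}) reads
\begin{equation}
q(1-v^2)K_{21}(q^2v)=\gamma(v)K_{21}(1/v).\label{21}
\end{equation}
Its extreme coefficients show that $\gamma$ has two zeros in $\C^*$, with product $-q^{-2d}(y/y_d)^2$. By (\ref{zeros}), exactly $d$ of them lie in $\{\pm q^{-2}\}$, counted with multiplicity.

It remains to exclude a double zero at $\varepsilon q^{-2}$. It would force $d=2$ and $K_{21}(u)=y(1-\varepsilon u)^2$. But then only the left side of (\ref{21}) would vanish at $v=-\varepsilon$. \finproof

\subsection{Solutions of weight type}

\stat{Proposition 4.6.}{Let $W$ be of weight type.\\
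(i) For $i<j$ the ratio $\mu_j/\mu_i$ has the form given in Proposition 4.4.\\
(ii) If $K(\pm1)$ are scalars and $\deg\rho\leq1$, then $W$ is a $c$-number.\\
(iii) $W$ has a descendant that is a diagonal $c$-number solution.}
\pf (i) Let $U$ be the factor and $W^+$ the top component for $I=\{i,j\}$. The $\{i\}$-degree defines a derivation of ${\rm End}\,U$, which is inner. So $U$ is of weight type. The lowering entries for $I$ do not raise the $\{i\}$-degree, so $W^+$ contains a vector of top $\{i\}$-degree. This vector is annihilated by $K_{ji}(u)$, and $K_{ii}(u)$ acts on it by $\mu_i$. By Proposition 3.4, the vectors of $U$ annihilated by all $K_{ji}(u)$ form its top component for $\{i\}$. Thus $U$ and $W$ have the same $\mu_i$, and likewise the same $\mu_j$.

Consequently $\mu_j/\mu_i$ has order $0$, $1$ or $2$. It equals $1$ in the first case and $u^2$ in the last. Rotate to the front the indices $j$ with $\mu_j=u^2\mu_1$, and multiply by a power of $u$. For some $1\leq p\leq n$ we then have
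\begin{equation}
\mu_1=\dots=\mu_p\ \ \mbox{of order }0,\qquad\mu_{p+1}=\dots=\mu_n\ \ \mbox{of order }1.\label{two}
\end{equation}

(ii) By (\ref{mu}), $\deg\mu_i\leq\ord\mu_i+1$. Any corner is diagonal, say $(a,a)$. Its entry is invertible, so $\ord\mu_a=\ord K$. Therefore $\ord K=0$, and $K^{(0)}_{ij}=0$ unless $i,j\leq p$. By the mirror argument $\deg K\leq2$, and $K^{(2)}_{ij}=0$ unless $i,j>p$. Since $K^{(1)}$ and $K^{(0)}+K^{(2)}$ are scalars, all entries of $K$ are scalars.

(iii) Take a minimal descendant, with $K$ primitive. By (a), (i) and (\ref{two}) there are two possibilities. The first is $\mu_1=\tau+\beta u$ and $\mu_n=\beta u+\tau u^2$. Then $K(\pm1)$ are scalars by (b). The second is that $\mu_1$ is constant and $\mu_n/\mu_1\in\{1,u,-u\}$. Then by (b) there is at most one $\varepsilon=\pm1$ with $K(\varepsilon)$ not a scalar, and in that case we multiply $K$ by $1-\varepsilon u$. In both cases (ii) applies. \finproof

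\subsection{Solutions with a pair}

Call a solution {\it elementary} if $K(\pm1)$ are scalars, and each off-diagonal entry is $(1-u^2)$ times a power of $u$ times a constant operator. This property is preserved by rotation and by multiplication by powers of $u$.

\stat{Proposition 4.7.}{Let $W$ be irreducible, with $K(\pm1)$ scalar. Let $I=\{1,b\}$ be a pair whose factor is the $c$-number (\ref{pair}). Put $A=\{2,\dots,b-1\}$ and $B=\{b+1,\dots,n\}$. Then $K$ is elementary, and $K=K_I\oplus K_{A\cup B}$ with $K_I$ given by (\ref{pair}). The block $K_A$ involves only the powers $1,u,u^2$, and $K_B$ only $u,u^2,u^3$. If $\kappa\neq0$, then $K_{A\cup B}=K_A\oplus K_B$.}
\pf Apply Proposition 4.3 to the four rotations of $K$ in which $1$ or $b$ is the first or the last index. We obtain
\begin{equation}
\begin{aligned}
\ord K_{cd}&\geq0,&\qquad\ord K_{cd}&\geq1\quad\mbox{if }c,d\geq b,\\
\deg K_{cd}&\leq3,&\qquad\deg K_{cd}&\leq2\quad\mbox{if }c,d\leq b.
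\end{aligned}\label{bounds}
\end{equation}
By transposition assume $y'\neq0$, and put $Y=K^{(0)}$. The off-diagonal entries vanish at $u=\pm1$, so $K_{1b}=(1-u^2)Y_{1b}$. By Proposition 3.6(iv), $Y_{1b}$ is invertible.

We claim that $(1,b)$ is a corner. Otherwise there is another corner $(c,d)$ with $d\geq b$. By (\ref{bounds}) we have $c<b$. Since $Y_{cd}$ is invertible, it preserves the $I$-degree. Thus $1<c<b<d$. The matrix $Y_1gY_1$ commutes with $g$, and its element $\langle ik|\cdot|jl\rangle$ is $Y_{il}Y_{kj}$ for $k\neq l$. Taking $i,k\in\{1,c\}$ and $j,l\in\{b,d\}$, we find
\[
Y_{1b}Y_{1d}=qY_{1d}Y_{1b},\qquad Y_{cd}Y_{1d}=qY_{1d}Y_{cd},\qquad[Y_{cb},Y_{1d}]=\omega Y_{cd}Y_{1b}.
\]
Hence
\[
[Y_{cb},Y_{1d}^{\,m}]=\omega(1+q^2+\dots+q^{2m-2})\,Y_{1d}^{\,m-1}\,Y_{cd}Y_{1b}.
\]
So no power of $Y_{1d}$ vanishes. This is impossible, because $Y_{1d}$ lowers the degree. The claim follows.

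By the claim and Proposition 3.5, $Y_{1b}$ is proportional to $q^m$ on $W_m$, and $K^{(0)}_{cd}=0$ for $c\in A$, $d\in B$. Now rotate $1,\dots,b$ to the end, apply mirror and transposition, and multiply by $u^4$. The new solution satisfies the same hypotheses, with $q^{-1},-y'$ in place of $q,y'$. For it the claim says that $K_{1b}^{(2)}=-Y_{1b}$ is proportional to $q^{-m}$ on $W_m$, and that $K^{(3)}_{cd}=0$ for $c\in B$, $d\in A$.

Therefore only one degree $m$ occurs, and $K=K_I\oplus K_{A\cup B}$. Each off-diagonal entry involves at most three consecutive powers of $u$, so $K$ is elementary. If $\kappa\neq0$, the whole argument also applies to the transposed solution. The entries between $A$ and $B$ then involve only $u,u^2$. As they vanish at $\pm1$, they are zero. \finproof

\stat{Proposition 4.8.}{A solution with a pair has a descendant that is a $c$-number or, up to rotation and a scalar factor, a standard solution.}
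\pf We may assume that the pair is $I=\{1,b\}$.

\lozz{Choice of the descendant:} Choose a descendant for which the dimension $D$ of the $I$-factor $U$ is least. Then pass to flat bound states for as long as possible. This does not change $D$, by Proposition 4.1, and it stops, by Proposition 4.2. Call the result $W$, and take $K$ primitive with $\ord K_U=0$.

Let $F$ be $K(z)$ with $z\in\C^*$, or $K(z)-c$ with $z=\pm1$ and $c\in\C$. We claim that
\begin{equation}
F\neq0\quad\Longrightarrow\quad F\mbox{ has rank at least $D$ on }V_I\otimes U.\label{rank}
\end{equation}
Indeed, by (\ref{int}) the image of $F$ contains a bound state $W'$. It is not flat, so $W'^+$ lies in $F(V_I\otimes W^+)$. This is a direct sum of copies of the submodule $F(V_I\otimes U)$ of $U[z]$. The $I$-factor of $W'$ embeds in one of them, and it has dimension at least $D$.

Thus Proposition 4.5(ii) applies to $U$. We get $d=\deg K_U\leq2$, and $K_U(\varepsilon)$ is a scalar for $d$ values $\varepsilon=\pm1$. By (\ref{rank}), $K(\varepsilon)$ is a scalar for these values. Multiply $K$ by $1-\varepsilon u$ for each of the other $2-d$ values. Now $K(\pm1)$ are scalars, and $K_U$ is given by (\ref{pair}), by Proposition 4.5(i). So Proposition 4.7 applies, and $\rho$ is given by (\ref{rho}).

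\lozz{The case $\kappa=0$:} Here $K$ is elementary and $\deg\rho\leq1$. We show by induction on $n$ that an irreducible solution with these two properties is a $c$-number. Blocks of size at most one are trivial, and weight type is covered by Proposition 4.6(ii). Otherwise there is a pair, which we rotate so that it contains $1$. By Proposition 4.5(i), its factor is a power of $u$ times a matrix (\ref{pair}). Proposition 4.7 splits this block off. The remaining block is irreducible and elementary, with the same $\rho$.

\lozz{The case $\kappa\neq0$:} By Proposition 4.7 and $K(\pm1)=\tau\pm\beta$,
\[
K=K_I\oplus H(Y_A;\beta,\tau)\oplus u\,H(Y_B;\tau,\beta)
\]
for some operators $Y_A,Y_B$. The coefficient of $u^2$ in (\ref{rho}) gives $Y_A(\tau-Y_A)=Y_B(\beta-Y_B)=\kappa$. Since $[K_A(u),K_A(v)]=0$, formula (\ref{der}) for the graded set $A$ shows that the entries of $K_A$ and $K_B$ commute. So $W=W_A\otimes W_B$ with irreducible factors.

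Consider the solution $K_A$ on $W_A$, and number its indices $1,\dots,p$. Its extreme coefficients $Y=Y_A$ and $\tau-Y$ are invertible. By Proposition 4.5(i), any pair $\{c<d\}$ of $K_A$ has a factor of the form (\ref{pair}), with the same $\beta,\tau,\kappa$. So Proposition 4.7 applies after rotating $1,\dots,c-1$ to the end. It shows that $K_A$ is block diagonal with respect to the pair, the indices inside it and the indices outside it. It also shows that
\begin{equation}
Y_{ij}=0\quad(i,j>d),\qquad(\tau-Y)_{ij}=0\quad(i,j<c).\label{out}
\end{equation}

If $Y_{pp}=0$, the last row contains a corner $(p,c)$ with $c<p$, and $\{c,p\}$ is a pair. As $\tau-Y$ is invertible, (\ref{out}) forces $c=1$. We split off $\{1,p\}$ and repeat.

If $Y_{pp}\neq0$, then $\{p\}$ is graded, so $p$ lies in no pair. By (\ref{out}) there is no other pair either, and the block is of weight type. For $p=1$ it is a scalar. For $p>1$ it has a diagonal $c$-number descendant. Invertibility of the lowest coefficient passes to descendants, so by Proposition 4.6(i) this descendant is proportional to the identity. By Proposition 3.3 and section 2.2, $Y=x_0T(0)\hat T(0)$ on some $V_\Lambda$. Columns of $\Lambda$ of full height $p$ can be absorbed in $x_0$. Since $Y$ has at most two eigenvalues, $\Lambda$ is then a rectangle.

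Thus $K_A$ consists of nested blocks (\ref{pair}) around a rectangular block, which may be absent. The same holds for $u^{-1}K_B$, with $\beta$ and $\tau$ exchanged. Rotating the larger indices of the pairs in $B$ to the front gives (\ref{std}). \finproof

\section{The general solution}

It remains to obtain the standard solutions from $c$-numbers.

\stat{Proposition 5.1.}{Up to a scalar factor, a standard solution is a subquotient of a chain over a standard $c$-number solution.}
\pf We remove the rectangle of $Y_A$. That of $Y_B$ is then removed in the same way, after a rotation. Let $Y_A$ have $k\geq1$ rows, $m\geq1$ columns and parameter $x_0$, so that
\[
\tau=x_0(q^{2m}+q^{-2k}),\qquad\kappa=x_0^2q^{2m-2k}.
\]
Let $K^0$ be the standard solution on $W_B$ obtained by replacing $Y_A$ with the scalar $x_0$, and $\tau$ with $\tau_0=x_0+\kappa/x_0$. Let $C$ be the complement of $A$. Let $\Theta$ be the diagonal matrix on $V_C$ equal to $1$ on $P$ and to $u^2$ on $P'\cup B$. Then
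\begin{equation}
K_C=K^0_C+(\tau-\tau_0)\Theta.\label{KC}
\end{equation}
Choose $\xi$ with $\beta=-\xi-\kappa/\xi$. Put $t=\xi/u$ and, as in \cite{IO}, $F(Y)=(Y-\xi u)(Y-t)^{-1}$. Whenever $Y(\tau-Y)=\kappa$, we have
\begin{equation}
H(Y;\beta,\tau)=(\tau-t-\kappa/t)\,F(Y).\label{HF}
\end{equation}

Build the rectangle one box at a time, through diagrams $\Lambda_0=\emptyset,\Lambda_1,\dots,\Lambda_{km}$. Let $c_s$ be the content of the box $s$, and put $x_s=x_0q^{2c_s}$, $z_s=\xi/x_s$. Form the chain over $K^0$ with these $z_s$, dividing by $\sfb(u/z_s)\sfb(uz_s)$ at each site. It is $A$-graded, and after $s$ sites its top component is $V_A^{\otimes s}\otimes W_B$. We claim that on a subspace $V_{\Lambda_s}\otimes W_B$ of this component
\begin{equation}
{\cal T}_A=\phi_sF(Y^{[s]}),\qquad{\cal T}_C=K^0_C+(\phi_s-\phi_0)\Theta.\label{claim}
\end{equation}
Here $Y^{[s]}$ is $x_0T(0)\hat T(0)$ on $V_A\otimes V_{\Lambda_s}$, and
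\[
\phi_0=\tau_0-t-\kappa/t,\qquad\phi_s=\phi_{s-1}\,\frac{(t-q^2x_s)(t-q^{-2}x_s)}{(t-x_s)^2}.
\]

For $s=0$ this is (\ref{HF}). For the inductive step write $x=x_s$, $z=z_s$ and $Y=Y^{[s-1]}$. By (\ref{L}) and (\ref{chain}), adding a site acts on the top component, before the division, by
\begin{equation}
{\cal T}_A\mapsto\cR(u/z)\,({\cal T}_A)_1\,\cR(uz),\qquad
{\cal T}_C\mapsto\sfb(u/z)\sfb(uz)\,{\cal T}_C+\omega^2\,\Theta\otimes{\cal T}_A.\label{step}
\end{equation}
In the last term the matrix ${\cal T}_A$ acts on the new site. We restrict to the eigenspace $Y=x$, which is $V_{\Lambda_s}$. There $Y^{[s]}=gY_1g$, and $g-g^{-1}=\omega$ gives, for every $w$,
\[
(Y_1-wx)\,\cR(w)=(1-w)\,g^{-1}(Y^{[s]}-wx).
\]
Taking $w=uz$ and $w=z/u$, we obtain on this eigenspace
\[
F(Y_1)\,\cR(uz)=\frac{\sfb(uz)}{\sfb(z/u)}\,\cR(z/u)\,F(Y^{[s]}),\qquad F(x)=\frac{\sfb(uz)}{\sfb(z/u)}.
\]
Substitute this in (\ref{step}). Both parts of (\ref{claim}) then follow from
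\[
\frac{\sa(u/z)\sa(z/u)}{\sfb(u/z)\sfb(z/u)}=1+\frac{\omega^2}{\sfb(u/z)\sfb(z/u)}=\frac{(t-q^2x)(t-q^{-2}x)}{(t-x)^2}.
\]

Finally, the product over the rectangle telescopes:
\[
\phi_{km}=\phi_0\,\frac{(t-x_0q^{2m})(t-x_0q^{-2k})}{(t-x_0)(t-x_0q^{2m-2k})}=\tau-t-\kappa/t.
\]
By (\ref{KC}) and (\ref{HF}), the blocks (\ref{claim}) for $s=km$ are $K_A$ and $K_C$. The standard solution is irreducible and equal to its own top component, so Proposition 3.6(ii) applies. \finproof

\stat{Theorem 5.2.}{Let $n\geq2$, and let $q$ not be a root of unity. Let $(W,K)$ be an irreducible finite dimensional solution of the reflection equation (\ref{re}) with $\det K\not\equiv0$. Up to multiplication of $K$ by a scalar function:\\
(i) $W$ is a quotient of an open chain (\ref{chain}) over a $c$-number solution or over a rotated standard solution;\\
(ii) $W$ is a subquotient of an open chain (\ref{chain}) over a $c$-number solution.}
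\pf By Propositions 3.1, 3.7, 4.6 and 4.8, $W$ has a descendant that is a $c$-number or a rotated standard solution. Applying Proposition 3.3 at each step gives (i). Chains commute with rotation and respect subquotients, so (ii) follows from (i) and Proposition 5.1. \finproof

The open transfer matrix with a $c$-number left boundary is a linear combination of the entries ${\cal T}_{ij}(u)$ \cite{Sk}. Hence:

\stat{Corollary.}{Consider an open $U_q(\widehat{gl_n})$ chain with a $c$-number left boundary, and any irreducible solution as its right boundary. Up to one common scalar function, every eigenvalue of its transfer matrix is an eigenvalue for a single, possibly longer, inhomogeneous chain with two $c$-number boundaries.}

\section{Comments}

The two parts of Theorem 5.2 differ only at resonance. A standard solution has more than one state only if the roots of $x^2-\tau x+\kappa$, or those of $x^2-\beta x+\kappa$, have a ratio in $q^{2\mathbb Z}$. It also needs $|A|\geq2$ or $|B|\geq2$. In particular, for $n\leq3$ every irreducible solution is a quotient of a chain over a $c$-number solution.

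The theorem identifies the irreducible solutions with the composition factors of open chains. It does not give a list without repetitions, and it does not give their dimensions. For that one would have to decide which composition factors of different chains coincide.

We have used throughout that $q$ is not a root of unity and that $W$ is finite dimensional. Cyclic representations and boundaries carrying $q$-oscillators are therefore not covered. Soliton non-preserving boundaries obey a different equation and are not treated here.

\appendix

\section{Appendix}

Here we prove Proposition 3.1. Write $K(u)=\sum_r\phi_r(u)X_r(u)$, where the $X_r$ are rational in $u$ and the scalars $\phi_r$ are linearly independent over $\C(u)$. The products $\phi_r(u)\phi_s(v)$ are linearly independent over $\C(u,v)$. So (\ref{re2}) holds with $K(u),K(v)$ replaced by $X_r(u),X_s(v)$, for all $r,s$. Since $\det K\not\equiv0$, some constant linear combination $X$ of the $X_r$ has $\det X\not\equiv0$.

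Put $S=X_r(u)X(1/u)$ and $S'=X(1/u)X_r(u)$. Setting $v=1/u$ gives
\[
\cR(u^2)\,S_1=S_1'\,\cR(u^2).
\]
The element $\langle ki|\cdot|jk\rangle$ with $k\neq i$ gives $S_{ij}=\delta_{ij}S'_{kk}$. The element $\langle ii|\cdot|ii\rangle$ gives $S_{ii}=S'_{ii}$. Thus $S$ acts on $W$ alone.

Using the reflection equation twice, as in (\ref{int}), we see that $S_1$ commutes with $\cR(v/u)\,(X_s)_1(v)\,\cR(uv)$. Hence $S$ commutes with the entries of every $X_s(v)$, and it is a scalar by Schur's lemma. So all $X_r$, and with them $K$ and $X$, are scalar multiples of $X(1/u)^{-1}$. Clearing denominators completes the proof. \finproof

\section{Appendix}

Here we prove Proposition 3.2. Each block of (\ref{std}) is a solution, and entries of different blocks commute. Equation (\ref{re2}) splits into components that involve at most two blocks. So it suffices to consider two blocks at a time.

First take a block $\{i,i'\}$ with constant matrix $y_*$ as in (\ref{pair}), and a block lying between $i$ and $i'$ with constant matrix $Y_*$. By (\ref{H}) it suffices to check the constant equation. Let $p,p'$ be the projections onto $e_i,e_{i'}$. On the mixed part of $V\otimes V$,
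\[
g=\begin{pmatrix}\omega p'&1\\1&\omega p\end{pmatrix},\quad
Y_1=\begin{pmatrix}y_*&0\\0&Y_*\end{pmatrix},\quad
gY_1g=\begin{pmatrix}Y_*&\omega(p'y_*+pY_*)\\\omega(y_*p'+pY_*)&y_*+\omega^2pY_*\end{pmatrix},
\]
where $Y_*$ commutes with $y_*,p,p'$. The last two matrices commute precisely when $Y_*(\tau-Y_*)=\kappa$. This covers two pairs, and a pair together with $A$. A pair together with $B$ follows by rotation.

For the blocks $A$ and $B$, the mixed component is the $n=2$ reflection equation for ${\rm diag}(K_A,K_B)$. Here $Y_A,Y_B$ are regarded as commuting operators on $V_A\otimes V_B\otimes W$. With $G=1+\kappa uY_A^{-1}Y_B^{-1}$ we have
\[
K_A=(Y_A+uY_B)\,G,\qquad K_B=(uY_B+u^2Y_A)\,G.
\]
Up to the common factor $G$ this is the diagonal solution (\ref{pair}), with $Y_A,Y_B$ in place of $\tau,\beta$. \finproof

\section{Appendix}

Here we prove Proposition 3.4. Pass to the principal gradation, that is put $u=t^n$ and multiply $K_{ij}(t^n)$ by $t^{-i-j}$. Then (\ref{re}) holds with $R(u)$ conjugated by ${\rm diag}(t^{-1},\dots,t^{-n})$ in its first space. This $R$ matrix is a polynomial in $t$, and it is diagonal and invertible at $t=0$.

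For spectral parameters $t,s$, equation (\ref{re}) is a linear system relating the $n^4$ products $K_{ij}(t)K_{kl}(s)$ to the products $K_{kl}(s)K_{ij}(t)$. When $t/s$ and $ts$ tend to zero, the matrices on both sides tend to invertible diagonal matrices.

Now take $t_1,\dots,t_k$ with $t_k$ and all $t_r/t_{r+1}$ small. For each of the $n^{2k}$ products $K_{i_1j_1}(t_1)\cdots K_{i_kj_k}(t_k)$, choose a rearrangement of its factors into the prescribed order. Repeated exchanges express the rearranged products through the original ones. The matrix of this expression preserves the weight, and it is close to an invertible diagonal matrix. It is therefore invertible. This proves the claim on an open set of spectral parameters. Since the products are Laurent polynomials, the claim holds for all values. \finproof

\end{document}
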